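\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\cV{{\mathcal V}}
\def\cS{{\mathcal S}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}
\newtheorem{definition}[equation]{\bf Definition}
\numberwithin{equation}{subsection}

\title{\boldmath The Natural Boundary of Bump's Multiple Dirichlet Series for $\GL(n)$}
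\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fourier coefficients of a cusp form on $\GL(n)$ are indexed by $n-1$ positive integers, so they define a Dirichlet series in $n-1$ complex variables. For $n=2$ this is Hecke's L-function, and for $n=3$ Bump showed that it is a quotient of L-functions. In both cases it continues meromorphically to the whole space. We prove that for $n\ge4$ this never happens: the series has a natural boundary for every cusp form of level one. The proof is unconditional, and the only automorphic L-functions whose continuation it needs are the standard ones.

We also locate the boundary, in terms of an explicit polyhedral cone with $3n-8$ faces. Unconditionally, the distant parts of $2n-5$ of these faces (and of all four faces when $n=4$) are natural boundaries. Under the Ramanujan conjecture and the continuation of Langlands L-functions, the tube over the cone is exactly the domain of meromorphy. For symmetric power lifts of holomorphic forms this too is unconditional.

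The main tools are the recurrence relations satisfied by Whittaker coefficients in each of their indices, which determine the shape of the Euler factors, and a maximum principle which forces zeros of the Euler factors into the region of continuation.
\end{abstract}

\maketitle
\tableofcontents

\section{\large\bf Introduction}

\subsection{Description of the problem and of the results}

Let $n\ge 2$ and set $r=n-1$. Throughout, $\pi$ is a cuspidal automorphic representation of $\GL(n,\mathbb A_{\mathbb Q})$ with trivial central character which is unramified at every finite prime. The main examples come from Hecke-Maass cusp forms for $\SL(n,\Z)$. Let $\al_p=(\al_{p,1},\ldots,\al_{p,n})$ be the Satake parameter of $\pi$ at $p$. We view it as a diagonal matrix in $\SL(n,\C)$, and write $\lambda(p)=\tr\al_p$.

\begin{definition}[\bf Fourier coefficients]
For $k=(k_1,\ldots,k_r)\in\Z_{\ge0}^r$ let $\chi_k$ be the character of the irreducible representation of $\SL(n,\C)$ with highest weight $k_1\omega_1+\cdots+k_r\omega_r$, where $\omega_j$ is the highest weight of $\wedge^j\C^n$. Let $A(m_1,\ldots,m_r)$ be the multiplicative function for which
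\[ A(p^{k_1},\ldots,p^{k_r})=\chi_k(\al_p). \]
For a Hecke-Maass cusp form these are the Fourier-Whittaker coefficients, normalized by $A(1,\ldots,1)=1$ (see \cite{Shintani}, \cite{Goldfeld}, \cite{GSW}).
\end{definition}

\begin{definition}[\bf Bump's multiple Dirichlet series]
For $s=(s_1,\ldots,s_r)\in\C^r$ with $\re(s_j)>1+\frac j2$ we define
\[ Z(s,\pi):=\sum_{m_1=1}^\infty\cdots\sum_{m_r=1}^\infty\frac{A(m_1,\ldots,m_r)}{m_1^{s_1}\cdots m_r^{s_r}}. \]
\end{definition}

When $n=2$ this is the L-function of $\pi$. When $n=3$, Bump \cite{Bump} (see also \cite[\S6.6]{Goldfeld}) proved that
\begin{equation}\label{eq:bump}
Z(s_1,s_2,\pi)=\frac{L(s_1,\pi)\,L(s_2,\widetilde\pi)}{\zeta(s_1+s_2)},
\end{equation}
so that $Z$ is meromorphic on $\C^2$. The problem treated here is whether $Z(s,\pi)$ continues to $\C^{r}$ when $n\ge4$ and, if not, where it stops.

There is no local obstruction. Each Euler factor of $Z$ is a rational function. The archimedean counterpart of $Z$ is the Mellin transform of a Whittaker function in all $r$ variables, and it is meromorphic on $\C^r$ by Friedberg and Goldfeld \cite{FG}. There are also global results on subspaces. Bump and Friedberg \cite{BF} showed that on a certain two-dimensional subspace $Z$ is a product of the standard and exterior square L-functions, divided by a zeta function. Multiple Dirichlet series of this kind were taken up again by Goldfeld and Thillainatesan \cite{GT}. As far as we know, the continuation of the full series has not been decided for any $n\ge4$.

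\begin{definition}[\bf Tubes and singular points]\label{def:singular}
For $U\subseteq\R^r$ let $T(U):=U+i\R^r$. Suppose that $U$ is open and convex and that $f$ is meromorphic on $T(U)$. A boundary point $s^0$ of $T(U)$ is \emph{singular} for $f$ if there is no ball $\mathfrak B$ centered at $s^0$ carrying a meromorphic function which agrees with $f$ on $\mathfrak B\cap T(U)$. The singular points form a closed set. A part of the boundary which consists of singular points is a \emph{natural boundary}.
\end{definition}

The study of natural boundaries of Euler products begins with Estermann \cite{Estermann}. He proved that if $h\in\Z[x]$ and $h(0)=1$, then $\prod_ph(p^{-s})$ continues to $\re(s)>0$, and goes no further unless all roots of $h$ are roots of unity. Dahlquist \cite{Dahlquist} extended this to analytic $h$, and Diaconu, Garrett and Goldfeld \cite{DGG} found natural boundaries for series attached to moments of L-functions. Such results make it natural to expect that $Z$ has a natural boundary, and we do not claim this expectation as new. However, the two generalizations of Estermann's theorem which are closest to our problem do not settle it.

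\vskip 8pt
\hspace*{0.6cm}
\begin{minipage}{.85\textwidth}
$\bullet$ Bhowmik, Essouabri and Lichtin \cite{BEL} and Delabarre \cite{Delabarre} treat products $\prod_ph(p^{-s_1},\ldots,p^{-s_r})$ in several variables, where $h$ is fixed and has integer coefficients. The Euler factors of $Z$ vary with $p$ through $\al_p$, and for a Maass form little is known about how $\al_p$ varies.
\end{minipage}
\vskip 8pt
\hspace*{0.6cm}
\begin{minipage}{.85\textwidth}
$\bullet$ Kurokawa \cite{Kurokawa} allows the coefficients of $h$ to be virtual characters evaluated at a conjugacy class depending on $p$. He works in one variable and assumes analytic properties of the L-functions of all the representations of the group. These are not known for a general Maass form.
\end{minipage}
\vskip 8pt

We prove that for $n\ge4$ the series $Z(s,\pi)$ always has a natural boundary, with no assumption on the $\al_p$. Under two standard conjectures we determine its domain of meromorphy completely. From now on $n\ge4$.

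\subsection{The cone $\Omega$}

Let $\eps_1,\ldots,\eps_r$ be the standard basis of $\R^r$, and let $J:=\{2,\ldots,n-2\}$.

\begin{definition}[\bf The vectors $\cV$ and the cone $\Omega$]
Let $\cV$ consist of the $2n-5$ \emph{outer} vectors
\[ \eps_1+\eps_r,\qquad (n-j)\eps_1+\eps_j,\qquad \eps_j+j\eps_r\qquad(j\in J), \]
and the $n-3$ \emph{inner} vectors $\eps_j$ $(j\in J)$. Let $\Omega$ be the set of $\sigma\in\R^r$ with $\ip v\sigma>0$ for all $v\in\cV$. Explicitly, $\Omega$ is given by
\[ \boxed{\ \sigma_1+\sigma_{n-1}>0,\qquad \sigma_j>0,\qquad (n-j)\sigma_1+\sigma_j>0,\qquad \sigma_j+j\sigma_{n-1}>0\qquad(j\in J).\ } \]
For $v\in\cV$ and $B\ge0$ we set
\begin{align*}
\Omega_v(B)&:=\big\{\sigma\in\R^r\ \big|\ \ip v\sigma>0,\ \ \ip{v'}\sigma>B\text{ for all }v'\in\cV\setminus\{v\}\big\},\\
\cF_v(B)&:=\big\{\sigma\in\R^r\ \big|\ \ip v\sigma=0,\ \ \ip{v'}\sigma>B\text{ for all }v'\in\cV\setminus\{v\}\big\}.
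\end{align*}
\end{definition}

\begin{remark}[\bf The faces of $\Omega$]\label{rmk:faces}
Each $\cF_v(0)$ contains an integer point $\eta_v$. For $v=\eps_1+\eps_r$ take $\sigma_1=\sigma_r=0$ and all other coordinates $1$. For $v=\eps_j$ take $\sigma_j=0$ and all other coordinates $1$. For $v=(n-j)\eps_1+\eps_j$ take $\sigma_1=-1$, $\sigma_j=n-j$ and all other coordinates $n$. The last case is symmetric to this one. By scaling, $\cF_v(B)$ is nonempty for every $B$. Adding a small positive multiple of $\eta_v$ to a boundary point of $\Omega$ with $\ip v\sigma=0$ gives a point of $\cF_v(0)$, so the sets $\cF_v(0)$ together are dense in $\partial\Omega$. Note that $\Omega$ is larger than the positive orthant, since $\sigma_1$ or $\sigma_{n-1}$ may be negative.
\end{remark}

\subsection{Two standard conjectures}

For a finite-dimensional representation $\rho$ of $\SL(n,\C)$ let
\[ L(s,\pi,\rho):=\prod_p\det\big(1-\rho(\al_p)p^{-s}\big)^{-1}. \]
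The following conjectures are used only in Theorem \ref{th:exact}.

\begin{conjecture}[\bf Ramanujan]\label{conj:R}
We have $|\al_{p,i}|=1$ for all $p$ and $i$.
\end{conjecture}

\begin{conjecture}[\bf Langlands]\label{conj:L}
Every $L(s,\pi,\rho)$ continues meromorphically to $\C$.
\end{conjecture}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
Fix $n\ge4$. There is a constant $B=B(n)$ with the following property. Let $\pi$ be any cuspidal representation as above. Let $v\in\cV$ be an outer vector or, if $n=4$, any vector of $\cV$. Then $Z(s,\pi)$ continues meromorphically to $T(\Omega_v(B))$, and every point of $T(\cF_v(B))$ is singular.

In particular, $Z(s,\pi)$ has no meromorphic continuation to $\C^{n-1}$.
\end{theorem}

\begin{theorem}[\bf The exact domain of meromorphy]\label{th:exact}
Let $n\ge4$ and suppose that $\pi$ satisfies Conjectures \ref{conj:R} and \ref{conj:L}. Then $Z(s,\pi)$ continues meromorphically to $T(\Omega)$, and every boundary point of $T(\Omega)$ is singular.
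\end{theorem}

\begin{corollary}
Let $f$ be a holomorphic Hecke cusp form for $\SL(2,\Z)$ and let $\pi=\Sym^{n-1}f$ with $n\ge4$. Then the conclusion of Theorem \ref{th:exact} holds unconditionally.
\end{corollary}

\begin{proof}
By Newton and Thorne \cite{NT}, $\Sym^mf$ is a cuspidal automorphic representation for every $m\ge1$. Conjecture \ref{conj:R} holds by Deligne \cite{Deligne}. Each $\rho\circ\Sym^{n-1}$ is a sum of symmetric powers, so $L(s,\pi,\rho)$ is a product of functions $L(s,\Sym^mf)$ and $\zeta(s)$.
\end{proof}

Two variables are already enough to produce a natural boundary.

\begin{theorem}[\bf Double Dirichlet series]\label{th:double}
Let $j\in J$, and let $Z_j(s_1,s_j)$ be the part of $Z(s,\pi)$ in which $m_i=1$ for all $i\ne1,j$. Suppose that $\lambda(p)\ne0$ for infinitely many $p$. Then, for some $B=B(n)$, the series $Z_j$ continues meromorphically to the region
\[ \re\big((n-j)s_1+s_j\big)>0,\qquad\re(s_j)>B, \]
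and every point with $\re((n-j)s_1+s_j)=0$ and $\re(s_j)>B$ is singular.
\end{theorem}

\begin{remark}
The hypothesis on $\lambda(p)$ holds if $n=4$ or if $\pi$ satisfies Conjecture \ref{conj:R} (Lemma \ref{lem:nonzero}). It holds for every $\pi$ by a recent theorem of Jiang (Remark \ref{rmk:H}). For $j=n-1$, on the other hand, the double series is given by the analogue of \eqref{eq:bump} for every $n$; see \eqref{eq:ends}.
\end{remark}

\begin{remark}[\bf What remains conditional]
For a general $\pi$ with $n\ge5$ we do not treat the inner faces $\sigma_j=0$ without the two conjectures. Nor, for any $n\ge4$, do we treat without them the parts of the faces outside the sets $\cF_v(B)$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:exact}]
By \eqref{eq:ZD} we have
\[ Z(s,\pi)=D(s)\prod_{j=1}^rL(s_j,\pi,\wedge^j), \]
where $D$ is an Euler product of polynomials $N(p^{-s};\al_p)$. In Theorem \ref{th:main} the factors with $j=1$ and $j=r$ are entire. Those with $j\in J$ converge absolutely near the closure of $T(\Omega_v(B))$ once $B>1+\frac n2$, except when $n=4$ and $v=\eps_2$, in which case Theorem \ref{th:facts}(iv) applies. In Theorem \ref{th:exact} all the factors are meromorphic by hypothesis. None vanishes identically, so it is enough to prove both theorems for $D$.

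The continuation of $D$ is given by Proposition \ref{prop:cont1} in the first case and by Proposition \ref{prop:cont2} in the second. To show that a point over $\sigma^0\in\cF_v(B)$, respectively $\sigma^0\in\cF_v(0)$, is singular, we apply Proposition \ref{prop:accum} with $\eta=\eta_v$. This $\eta$ is admissible by \eqref{eq:gap}. Condition (a) of that proposition holds for infinitely many $p$ by Proposition \ref{prop:movable} and Lemma \ref{lem:nonzero}. Conditions (b) and (c) are part of Propositions \ref{prop:cont1} and \ref{prop:cont2}. Finally, in Theorem \ref{th:exact} the remaining boundary points are limits of singular points, by Remark \ref{rmk:faces}.
\end{proof}

\subsection{Outline of the main ideas in the proofs}\

\vskip 6pt\noindent
\underline{\bf The shape of the Euler factors}
\vskip 6pt

As a function of any one index $k_j$, the coefficient $\chi_k$ satisfies a linear recurrence of order $\binom nj$. Consequently the Euler factor of $Z$ is a polynomial $N(x;\al_p)$, with $x_j=p^{-s_j}$, divided by the Euler factors of the exterior power L-functions. We do not need a closed formula for $N$. Running the recurrence backwards to negative $k_j$, where $\chi_k$ has a string of zeros, bounds the degrees of $N$. In \S\ref{sec:shape} this shows that the exponents of $N$ lie in the cone spanned by $\cV$.

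The essential point is that along an outer vector $v$ the polynomial $N$ reduces to $1\pm x^v$, \emph{independently of $\al_p$}. Far out along the corresponding face all the other terms are smaller than $p^{-2}$, even with the trivial bound on $\al_p$. So there the continuation of $D$ involves only the Riemann zeta function.

\vskip 10pt\noindent
\underline{\bf Producing the singular points}
\vskip 6pt

As in Estermann's theorem, singularities come from zeros of the Euler factors. Two things could go wrong: the zeros could lie on or beyond the boundary, and they could be cancelled by poles of L-functions. That extra variables help with such difficulties is known from \cite{Delabarre} and \cite{BSP}. In \S\ref{sec:accum} we give a form of this idea which uses one prime at a time, and therefore needs no information on the distribution of the $\al_p$. If a root on an edge of $N$ is not due to a factor of $N$, then it moves along an algebraic curve. The maximum principle on this curve pushes it into the region of continuation. The curve lies in no polar hyperplane, so the zero is not cancelled. The factorization into L-functions in \S\ref{sec:full} is the standard one of \cite{Estermann}, \cite{Kurokawa}, \cite{BEL}.

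\section{\large\bf Preliminaries}

\subsection{Notational conventions}

For $x=(x_1,\ldots,x_r)$ and $d\in\Z^r$ we write $x^d=\prod_jx_j^{d_j}$ and $|d|=\sum_jd_j$. We put $p^{-s}=(p^{-s_1},\ldots,p^{-s_r})$ and $\ip ds=\sum_jd_js_j$. The letter $\al$ denotes an $n$-tuple of complex numbers with product $1$, and $e_j=e_j(\al)$ is its $j$th elementary symmetric function, so that $e_n=1$.

\subsection{Results on L-functions}

\begin{theorem}\label{th:facts}
Let $\pi$ be as in the introduction.
\begin{enumerate}
\item[(i)] {\rm(Jacquet-Shalika \cite{JS})} We have $|\al_{p,i}|<p^{1/2}$, and $\al_p^{-1}$ is a permutation of $\overline{\al}_p$. The Euler product $L(s,\pi\times\widetilde\pi)$ converges absolutely for $\re(s)>1$ and has a pole at $s=1$.
\item[(ii)] {\rm(Godement-Jacquet \cite{GJ})} The functions $L(s,\pi)=L(s,\pi,\wedge^1)$ and $L(s,\widetilde\pi)=L(s,\pi,\wedge^{r})$ are entire.
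\item[(iii)] {\rm(Luo-Rudnick-Sarnak \cite{LRS})} At an unramified prime $p$, the Satake parameters of a unitary cuspidal representation of $\GL(m)$ have absolute value at most $p^{\frac12-\frac1{m^2+1}}$.
\item[(iv)] {\rm(Kim \cite{Kim})} If $n=4$, there is an isobaric sum of unitary cuspidal representations, of total degree $6$, whose Satake parameter at every large prime $p$ is $\wedge^2\al_p$. In particular $L(s,\pi,\wedge^2)$ is meromorphic on $\C$.
\end{enumerate}
\end{theorem}

\subsection{The local numerator}

For a permutation $w\in S_n$ let $\beta_{w,j}:=\al_{w(1)}\cdots\al_{w(j)}$, and let $\Delta(\al):=\prod_{a<b}(\al_a-\al_b)$. Weyl's character formula reads
\begin{equation}\label{eq:weyl}
\chi_k(\al)=\frac{\det\big(\al_b^{\ell_a}\big)_{a,b}}{\Delta(\al)}=\frac1{\Delta(\al)}\sum_{w\in S_n}\sgn(w)\prod_{j=1}^r\beta_{w,j}^{\,k_j+1},\qquad\text{where}\quad \ell_a:=\sum_{j=a}^r(k_j+1).
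\end{equation}
We use \eqref{eq:weyl} to define $\chi_k$ for all $k\in\Z^r$. It is a symmetric Laurent polynomial in $\al$, and it vanishes whenever two of $\ell_1,\ldots,\ell_n$ coincide.

\begin{definition}[\bf The polynomial $N$]
For $1\le j\le r$ let $b_j:=\binom nj$ and
\[ Q_j(y):=\prod_{\substack{K\subseteq\{1,\ldots,n\}\\ \#K=j}}\Big(1-y\prod_{a\in K}\al_a\Big). \]
We define
\[ F(x;\al):=\sum_{k\in\Z_{\ge0}^r}\chi_k(\al)\,x^k,\qquad N(x;\al):=F(x;\al)\prod_{j=1}^rQ_j(x_j)=\sum_dc_d(\al)\,x^d. \]
Let $\cS$ be the set of $d\ne0$ for which $c_d$ is not identically zero.
\end{definition}

The series $F$ is known as the character generator; see \cite{Stanley}. Each $c_d$ is a virtual character of $\SL(n,\C)$, and $c_0=1$. The leading coefficient of $Q_j$ is $(-1)^{b_j}$. When the $\al_a$ are distinct, \eqref{eq:weyl} gives
\begin{equation}\label{eq:partial}
F(x;\al)=\frac1{\Delta(\al)}\sum_{w\in S_n}\sgn(w)\prod_{j=1}^r\frac{\beta_{w,j}}{1-\beta_{w,j}x_j}.
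\end{equation}
Hence $N$ is a polynomial and $\cS$ is finite. Formula \eqref{eq:weyl} also shows that, with the other indices fixed,
\begin{equation}\label{eq:rec}
\text{the sequence $k_j\mapsto\chi_k$ on $\Z$ satisfies the recurrence defined by $Q_j$,}
\end{equation}
in the sense of Lemma \ref{lem:rec}. This is clear when the $\al_a$ are distinct, and follows in general by continuity. Passing to dual representations gives
\begin{equation}\label{eq:dual}
N(x_r,\ldots,x_1;\al)=N(x_1,\ldots,x_r;\al^{-1}).
\end{equation}
By Theorem \ref{th:facts}(i) there is a constant $\kappa=\kappa(n)$ with
\begin{equation}\label{eq:kappa}
c_d(\al_p)\ll_n p^{\kappa}\qquad(d\in\cS).
\end{equation}
When all $\re(s_j)$ are large, multiplicativity gives
\begin{equation}\label{eq:ZD}
\boxed{\ Z(s,\pi)=D(s)\prod_{j=1}^rL(s_j,\pi,\wedge^j),\qquad D(s):=\prod_pN(p^{-s};\al_p).\ }
\end{equation}

\subsection{Edge polynomials and movable roots}

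Let $v\in\Z_{\ge0}^r$ have some coordinate equal to $1$, as every $v\in\cV$ does. Any polynomial $H\in\C[x]$ can be written uniquely as
\begin{equation}\label{eq:coords}
H(x)=\sum_dx^d\,H_d(x^v),\qquad H_d\in\C[y],
\end{equation}
where $x^d$ runs over the monomials not divisible by $x^v$. The exponents $d$ in this sum are pairwise incongruent modulo $\Z v$.

\begin{definition}[\bf Movable root]\label{def:movable}
Suppose that $H(0)=1$. The \emph{edge polynomial} of $H$ along $v$ is $P:=H_0$. The \emph{fixed part} of $H$ along $v$ is the greatest common divisor $C$ of all the $H_d$, normalized by $C(0)=1$. Equivalently, $C$ is the polynomial of greatest degree with $C(0)=1$ such that $C(x^v)$ divides $H$. We say that $H$ has a \emph{movable root along $v$} if $P/C$ has a root in the closed disc $|y|\le1$.
\end{definition}

\section{\large\bf The shape of the local numerator}\label{sec:shape}

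\subsection{The exponents of $N$}

\begin{proposition}\label{prop:support}
Let $d\in\cS$.
\begin{enumerate}
\item[(i)] If $d_j=0$ for all $j\in J$, then $d=\eps_1+\eps_r$.
\item[(ii)] Otherwise, let $i$ and $j$ be the least and the greatest index in $J$ at which $d$ is nonzero. Then $d_1\le n-i$ and $d_r\le j$.
\item[(iii)] In either case $d$ is a nonnegative linear combination of the vectors of $\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k_2,\ldots,k_r\ge0$. Let $i(k)$ be the least index $i\ge2$ with $k_i>0$, and put $i(k)=n$ if there is none. If $k_1=-t$ with $1\le t<i(k)$, then
\[ \ell_1-\ell_{t+1}=\sum_{j=1}^t(k_j+1)=0, \]
so $\chi_k=0$. By \eqref{eq:rec} and Lemma \ref{lem:rec}, the polynomial $Q_1(x_1)\sum_{k_1\ge0}\chi_kx_1^{k_1}$ has degree at most $n-i(k)$. Multiplication by $Q_2(x_2)\cdots Q_r(x_r)$ can only raise the exponents of $x_2,\ldots,x_r$, and so can only lower $i(k)$. Therefore
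\[ d_1\le n-i(d)\qquad(d\in\cS). \]
By \eqref{eq:dual} it follows that $d_r$ is at most the greatest index $j\le n-2$ with $d_j>0$, and that $d_r=0$ if there is no such index. This proves (ii). In case (i) the two inequalities say that $d_1,d_r\le1$ and that each vanishes if the other does. This proves (i).

For (iii) we may assume that we are in case (ii). If $0\le a\le n-i$, then $a\eps_1+\eps_i$ is a convex combination of $\eps_i$ and $(n-i)\eps_1+\eps_i$. Likewise $\eps_j+a\eps_r$ lies in the cone of $\cV$ for $0\le a\le j$. If $\sum_{m\in J}d_m\ge2$, then $d$ is the sum of $d_1\eps_1+\eps_i$, of $\eps_j+d_r\eps_r$, and of some inner vectors. If $\sum_{m\in J}d_m=1$, then $i=j$, and subtracting $\min(d_1,d_r)(\eps_1+\eps_r)$ from $d$ leaves a vector of one of the two forms just considered.
\end{proof}

Let $v\in\cV$ and $d\in\cS\setminus\Z v$. Since $v$ is primitive, $d$ is not proportional to $v$, so in (iii) some $v'\ne v$ has a positive coefficient. As $\cS$ is finite, there is a constant $\delta=\delta(n)>0$ such that
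\begin{equation}\label{eq:gap}
\ip d\sigma\ge\delta\min_{v'\in\cV\setminus\{v\}}\ip{v'}\sigma\qquad\big(d\in\cS\setminus\Z v,\ \ \sigma\in\overline\Omega\,\big).
\end{equation}

\subsection{The edge polynomials of $N$}

Let $P_v(y)$ denote the edge polynomial of $N(x;\al)$ along $v$.

\begin{proposition}[\bf Outer edges]\label{prop:outer}
For every $\al$ and every $j\in J$,
\[ P_{\eps_1+\eps_r}(y)=1-y,\qquad P_{(n-j)\eps_1+\eps_j}(y)=1+(-1)^{n-j}y,\qquad P_{\eps_j+j\eps_r}(y)=1+(-1)^jy. \]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:support}, no multiple $mv$ of an outer vector with $m\ge2$ lies in $\cS$. It remains to find $c_v$.

For $2\le j\le n$ let $G_j(x_1)=\sum_{a\ge0}s_{(a+1,1^{j-1})}(\al)\,x_1^a$ be the generating function of hook Schur polynomials, and let $G_{n+1}=0$. Pieri's rule \cite[\S I.5]{Macdonald} gives $e_j/Q_1=G_j+x_1G_{j+1}$. Hence
\[ Q_1(x_1)G_j(x_1)=e_j-e_{j+1}x_1+\cdots+(-1)^{n-j}e_nx_1^{n-j}. \]
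Now let $2\le j\le r$ and set every variable other than $x_1$ and $x_j$ equal to zero. Then $Q_1F=1+x_jQ_1G_j+O(x_j^2)$ and $Q_j(x_j)=1-e_jx_j+O(x_j^2)$. So the coefficient of $x_1^{n-j}x_j$ in $N$ is $(-1)^{n-j}$. This gives the first two formulae, and the third follows from \eqref{eq:dual}.
\end{proof}

In particular, Propositions \ref{prop:support}(i) and \ref{prop:outer} give
\begin{equation}\label{eq:ends}
N(x_1,0,\ldots,0,x_r;\al)=1-x_1x_r.
\end{equation}
For $j\in J$ let $N_j(x_1,x_j)$ be the polynomial obtained from $N$ by setting all other variables equal to zero, and write
\[ N_j(x_1,y)=P_{\eps_j}(y)+x_1M_j(y)+O(x_1^2). \]

\begin{proposition}[\bf Inner edges]\label{prop:inner}
Let $j\in J$. The polynomial $P_{\eps_j}$ has degree $b_j-n$ and leading coefficient $\pm1$. If $n=4$, then $P_{\eps_2}(y)=1-y^2$. If $e_1(\al)\ne0$, then $P_{\eps_j}$ does not divide $M_j$.
\end{proposition}

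\begin{proof}
We have
\[ P_{\eps_j}(y)=Q_j(y)\sum_{m\ge0}\chi_{m\eps_j}\,y^m,\qquad M_j(y)+e_1P_{\eps_j}(y)=Q_j(y)\sum_{m\ge0}\chi_{\eps_1+m\eps_j}\,y^m. \]
For $k=-t\eps_j$ the exponents in \eqref{eq:weyl} are
\[ \ell=\big(n-1-t,\ \ldots,\ n-j-t;\ \ n-j-1,\ \ldots,\ 0\big). \]
The two blocks overlap for $1\le t\le n-1$, so $\chi_k=0$ for these $t$. For $t=n$ they make up a run of $n$ consecutive integers, and $\chi_k=(-1)^{j(n-j)}$. By Lemma \ref{lem:rec}, $P_{\eps_j}$ has degree $b_j-n$ and leading coefficient $-(-1)^{b_j+j(n-j)}$. Its coefficient of $y$ is $e_j-e_j=0$, which gives the formula for $n=4$.

For $k=\eps_1-t\eps_j$ the exponents are
\[ \ell=\big(n-t;\ \ n-2-t,\ \ldots,\ n-j-t;\ \ n-j-1,\ \ldots,\ 0\big). \]
The second block is nonempty because $j\ge2$, and it meets the third block for $1\le t\le n-2$. For $t=n-1$ and $t=n$ the first entry is $1$ or $0$, and this lies in the third block because $n-j\ge2$. So $\chi_k=0$ for $1\le t\le n$, and Lemma \ref{lem:rec} shows that $M_j+e_1P_{\eps_j}$ has degree less than $b_j-n$. Its constant term is $e_1$. If $e_1\ne0$, it is therefore not divisible by $P_{\eps_j}$.
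\end{proof}

\begin{lemma}[\bf Reciprocity]\label{lem:recip}
We have $N(x^{-1};\al^{-1})=\pm N(x;\al)\prod_{j=1}^rx_j^{2-b_j}$.
\end{lemma}

\begin{proof}
We may assume that the $\al_a$ are distinct. Since $\chi_k=0$ when some $k_j=-1$, the sums defining $F$ may be started at $k_j=-1$. This gives
\[ F(x;\al)=\frac1{\Delta(\al)}\sum_{w\in S_n}\sgn(w)\prod_{j=1}^r\frac{x_j^{-1}}{1-\beta_{w,j}x_j}. \]
On the other hand, replacing $(x,\al)$ by $(x^{-1},\al^{-1})$ in \eqref{eq:partial} turns the $j$th factor into $-x_j/(1-\beta_{w,j}x_j)$, and $\Delta(\al^{-1})=\pm\Delta(\al)$. Hence $F(x^{-1};\al^{-1})=\pm F(x;\al)\prod_jx_j^2$. The same substitution multiplies $Q_j(x_j)$ by $\pm x_j^{-b_j}$.
\end{proof}

\subsection{Existence of movable roots}

\begin{proposition}\label{prop:movable}\
\begin{enumerate}
\item[(i)] For every $\al$, the polynomial $N(x;\al)$ has a movable root along every outer vector.
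\item[(ii)] Suppose that $e_1(\al)\ne0$, and that either $n=4$ or all $|\al_a|=1$. Then $N(x;\al)$ has a movable root along every inner vector.
\item[(iii)] If $e_1(\al)\ne0$ and $j\in J$, then $N_j(x_1,x_j)$ has a movable root along $(n-j,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The edge polynomial is $1\pm y$, so we must show that $1\pm x^v$ does not divide $N$.

Let $v=\eps_1+\eps_r$. Set $x_j=0$ for $3\le j\le n-2$, and let $R(x_1,x_r)$ be the coefficient of $x_2$ in $N$. By Proposition \ref{prop:support}, $R$ has degree at most $n-2$ in $x_1$. By Proposition \ref{prop:outer}, $R(x_1,0)$ has degree exactly $n-2$. If $R=(1-x_1x_r)R'$, then $R'$ has degree at most $n-3$ in $x_1$, and so does $R(x_1,0)=R'(x_1,0)$. This is a contradiction.

Let $v=(n-j)\eps_1+\eps_j$, and set $x_i=0$ for all $i\in J\setminus\{j\}$. The resulting polynomial has degree at most $n-j$ in $x_1$. If it were divisible by $1\pm x_1^{n-j}x_j$, the quotient would be independent of $x_1$. On putting $x_j=0$ this contradicts \eqref{eq:ends}. The vectors $\eps_j+j\eps_r$ follow by \eqref{eq:dual}.

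(ii) The fixed part $C$ along $\eps_j$ divides both $P_{\eps_j}$ and $M_j$. By Proposition \ref{prop:inner}, $P_{\eps_j}/C$ is not constant. If $n=4$, its roots are among $\pm1$ and we are done.

Suppose instead that all $|\al_a|=1$. Then $\al^{-1}=\overline\al$, and Lemma \ref{lem:recip} shows that the roots of $C$, counted with multiplicity, are permuted by $y\mapsto1/\overline y$. So their product has absolute value $1$. The product of the roots of $P_{\eps_j}$ also has absolute value $1$, by Proposition \ref{prop:inner}. The same is then true for $P_{\eps_j}/C$, which must therefore have a root with $|y|\le1$.

(iii) If $1\pm x_1^{n-j}x_j$ divides $N_j$, then the quotient is independent of $x_1$, as in (i). Since $n-j\ge2$, this forces $M_j=0$, contrary to Proposition \ref{prop:inner}.
\end{proof}

\subsection{Example: $\GL(4)$}

This example is not used in the proofs. For $n=4$ one finds
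\begin{align*}
N={}&(1-x_2^2)\Big[(1+x_1^2x_2)(1+x_2x_3^2)-x_1x_3(1-e_2x_2+x_2^2)\Big]\\
&+x_1x_2(e_1x_2-e_3)(1+x_2x_3^2)+x_2x_3(e_3x_2-e_1)(1+x_1^2x_2).
\end{align*}
The four faces of $\Omega$ are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
v&\text{face}&P_v(x^v)&\prod_pP_v(p^{-u}),\quad u=\ip vs\\ \hline
(1,0,1)&\sigma_1+\sigma_3=0&1-x_1x_3&1/\zeta(u)\\
(2,1,0)&2\sigma_1+\sigma_2=0&1+x_1^2x_2&\zeta(u)/\zeta(2u)\\
(0,1,2)&\sigma_2+2\sigma_3=0&1+x_2x_3^2&\zeta(u)/\zeta(2u)\\
(0,1,0)&\sigma_2=0&1-x_2^2&1/\zeta(2u)\\ \hline
\end{array}
\]
If $e_1=e_3=0$, then $1-x_2^2$ divides $N$. So some hypothesis such as $e_1\ne0$ is needed in Proposition \ref{prop:movable}(ii).

\section{\large\bf Accumulation of zeros at the boundary}\label{sec:accum}

\subsection{A criterion for singular points}

This section is independent of the rest of the paper. In it $r\ge2$ is any integer and $\cS$ is any finite subset of $\Z_{\ge0}^r\setminus\{0\}$. Let $v\in\Z_{\ge0}^r$ have a coordinate equal to $1$, and let $\xi$ be the corresponding standard basis vector, so that $\ip v\xi=1$. We assume given an \emph{admissible} vector $\eta\in\Z^r$, meaning that
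\[ \ip v\eta=0,\qquad\ip d\eta>0\quad\text{for all }d\in\cS\setminus\Z v. \]
Let $\cM$ be the set of all nonempty sums of elements of $\cS\cup\{v\}$.

\begin{proposition}\label{prop:accum}
Let $\sigma^0\in\R^r$ satisfy $\ip v{\sigma^0}=0$, and let $U$ be a convex open set which coincides with the half-space $\ip v\sigma>0$ near $\sigma^0$. Let $D$ be meromorphic on $T(U)$ and not identically zero. Suppose that for each $p$ in an infinite set of primes we are given a polynomial $H_p(x)=1+\sum_{d\in\cS}c_{d,p}\,x^d$, and that the following hold.
\begin{enumerate}
\item[(a)] Each $H_p$ has a movable root along $v$.
\item[(b)] As $p\to\infty$ the numbers $c_{d,p}\,p^{-\ip d{\sigma^0}}$ are bounded, and those with $d\notin\Z v$ tend to zero.
\item[(c)] For each $p$, the function $D(s)/H_p(p^{-s})$ is holomorphic at every point of $T(U)$ outside a countable union of hyperplanes $\ip ds=\mathrm{const}$ with $d\in\cM$.
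\end{enumerate}
Then every point of $\sigma^0+i\R^r$ is singular for $D$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:accum}}

Fix a large prime $p$ in the given set. Let $P$ and $C$ be the edge polynomial and the fixed part of $H_p$ along $v$. By (a), $P/C$ has a root $y_0$ with $0<|y_0|\le1$. As in \eqref{eq:coords}, write
\[ H_p(x)=C(x^v)\sum_dx^d\,H'_d(x^v), \]
where the $H'_d$ have no common root and $H'_0=P/C$. If $d\ne0$ and $H'_d\ne0$, then $d$ is congruent modulo $\Z v$ to an element of $\cS\setminus\Z v$, so $\ip d\eta>0$.

\vskip 6pt\noindent
\emph{Step 1: Restriction to a plane.} For $\tau\in\R^r$ with $\ip v\tau=0$, put
\[ s=\sigma^0+i\tau+u_1\xi+u_2\eta,\qquad y=p^{-u_1},\qquad z=p^{-u_2}. \]
Then $p^{-\ip vs}=y$, and $H_p(p^{-s})=C(y)\,\Phi(y,z)$, where
\[ \Phi(y,z):=\sum_dp^{-\ip d{\sigma^0+i\tau}}\,y^{\ip d\xi}z^{\ip d\eta}\,H'_d(y). \]
This is a polynomial in $y$ and $z$, and $\Phi(y,0)=P(y)/C(y)$.

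The exponents $d$ are incongruent modulo $\Z v$ and $v$ is primitive. So the functions $\tau\mapsto p^{-i\ip d\tau}$ are distinct characters of the hyperplane $\ip v\tau=0$, and hence are linearly independent. Since some $H'_d(y_0)$ is nonzero, we can fix $\tau$ so that
\begin{equation}\label{eq:moves}
\Phi(y_0,1)\ne0.
\end{equation}
We also have
\[ C(y)\Phi(y,z)=1+\sum_{d\in\cS}c_{d,p}\,p^{-\ip d{\sigma^0+i\tau}}\,y^{\ip d\xi}z^{\ip d\eta}, \]
and the terms with $d\in\Z v$ contain a positive power of $y$. By (b) there is therefore a constant $c>0$, independent of $p$, such that for all large $p$
\begin{equation}\label{eq:away}
\Phi(y,z)\ne0\qquad\text{for }|y|\le c,\ |z|\le1.
\end{equation}

\vskip 6pt\noindent
\emph{Step 2: A zero inside the tube.} Let $\Psi$ be an irreducible factor of $\Phi$ which vanishes at $(y_0,0)$, and let $X$ be the compact Riemann surface of the curve $\Psi=0$. Then $y$ and $z$ are meromorphic functions on $X$, and there is a point $t_0\in X$ with $y(t_0)=y_0$ and $z(t_0)=0$. The function $y$ is not constant, by \eqref{eq:moves}. The function $z$ is not constant, because $\Phi(y,0)$ is not identically zero.

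Let $\Sigma$ be the connected component of $\{|z|<1\}\subset X$ which contains $t_0$. Its boundary is nonempty, and $|z|=1$ there. By \eqref{eq:away}, $1/y$ is holomorphic on a neighborhood of $\overline\Sigma$. The maximum principle for $1/y$ gives a point $t_1\in\partial\Sigma$ with
\[ |z(t_1)|=1,\qquad c<|y(t_1)|<|y_0|\le1. \]
Near $t_1$ we may write $y=p^{-u_1(t)}$ and $z=p^{-u_2(t)}$ with $u_1,u_2$ holomorphic. Let $s(t)$ be the corresponding point of $\C^r$. Then $H_p(p^{-s(t)})=0$ identically, and
\begin{equation}\label{eq:near}
\re s(t_1)=\sigma^0+\theta_p\,\xi,\qquad0<\theta_p<\frac{\log(1/c)}{\log p}.
\end{equation}
In particular $s(t_1)\in T(U)$ when $p$ is large.

\vskip 6pt\noindent
\emph{Step 3: The zero is not cancelled.} Let $d\in\cM$. Up to a nonzero constant, $p^{-\ip d{s(t)}}$ equals $y^az^b$ with $a=\ip d\xi\ge0$ and $b=\ip d\eta\ge0$. If $b>0$, this function on $X$ vanishes at $t_0$ but not at $t_1$. If $b=0$, then $d$ is a positive multiple of $v$, and the function is a positive power of $y$. In both cases $\ip d{s(t)}$ is not constant.

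Let $\omega$ belong to the lattice $\Lambda_p:=\frac{2\pi i}{\log p}\Z^r$. Then $H_p(p^{-s(t)-\omega})=0$ as well. For all $t$ near $t_1$ outside a countable set, the point $s(t)+\omega$ lies in $T(U)$ and on none of the hyperplanes in (c). At each such point $D$ is holomorphic and equal to zero.

\vskip 6pt\noindent
\emph{Step 4: Conclusion.} Suppose that some $s^0\in\sigma^0+i\R^r$ is not singular. Then on a small ball $\mathfrak B$ around $s^0$ there are holomorphic functions $g$ and $h\not\equiv0$ with $hD=g$ on $\mathfrak B\cap T(U)$. By Step 3 and continuity, $g$ vanishes at every point of $s(t_1)+\Lambda_p$ which lies in $\mathfrak B$. By \eqref{eq:near}, this set comes within $O(1/\log p)$ of every point of $\sigma^0+i\R^r$. Letting $p\to\infty$, we find that $g$ vanishes on $\mathfrak B\cap(\sigma^0+i\R^r)$. All derivatives of $g$ at $s^0$ are then zero, so $g\equiv0$. Hence $D\equiv0$, a contradiction. \qed

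\section{\large\bf Continuing the Euler product \boldmath $D(s)$}

We return to the polynomial $N$ and its set of exponents $\cS$. Conditions (b) and (c) below are those of Proposition \ref{prop:accum}, with $H_p(x)=N(x;\al_p)$.

\subsection{Continuation up to a single face}

\begin{proposition}\label{prop:cont1}
Let $B\ge(\kappa+2)/\delta$, with $\kappa$ and $\delta$ as in \eqref{eq:kappa} and \eqref{eq:gap}. Let $v$ be an outer vector or, if $n=4$, any vector of $\cV$. Then $D$ continues meromorphically to $T(\Omega_v(B))$ and is not identically zero. Conditions {\rm(b)} and {\rm(c)} hold for $U=\Omega_v(B)$ and every $\sigma^0\in\cF_v(B)$.
\end{proposition}

\begin{proof}
Put $u=\ip vs$. By Propositions \ref{prop:outer} and \ref{prop:inner}, the edge polynomial $P=P_v$ is one of $1-y$, $1+y$, $1-y^2$, and does not depend on $p$. Accordingly $\zeta_P(u):=\prod_pP(p^{-u})$ is one of
\[ \frac1{\zeta(u)},\qquad\frac{\zeta(u)}{\zeta(2u)},\qquad\frac1{\zeta(2u)}. \]
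By \eqref{eq:kappa} and \eqref{eq:gap}, for $\sigma$ in the closure of $\Omega_v(B)$ we have
\[ c_d(\al_p)\,p^{-\ip d\sigma}\ll_np^{\kappa-\delta B}\le p^{-2}\qquad(d\in\cS\setminus\Z v). \]
This proves (b). Moreover $|P(p^{-u})|\ge1-2^{-\re(u)}$ when $\re(u)>0$. So in the identity
\[ D(s)=\zeta_P(u)\prod_p\frac{N(p^{-s};\al_p)}{P(p^{-u})}, \]
each factor of the product is holomorphic on $T(\Omega_v(B))$, and is $1+O(p^{-2})$ uniformly on compact subsets. The product therefore converges to a holomorphic function on this tube. The tube is connected and contains all $s$ whose real parts are large, so this is the required continuation. It is not identically zero, because $D(s)\to1$ as all $\re(s_j)\to\infty$.

Dividing by $N(p^{-s};\al_p)$ for one prime $p$ leaves $\zeta_P(u)$ times a holomorphic function. The poles of $\zeta_P(u)$ lie on countably many hyperplanes $\ip vs=\mathrm{const}$. This proves (c).
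\end{proof}

\subsection{Continuation to the whole cone}\label{sec:full}

\begin{proposition}\label{prop:cont2}
Assume Conjectures \ref{conj:R} and \ref{conj:L}. Then $D$ continues meromorphically to $T(\Omega)$ and is not identically zero. Conditions {\rm(b)} and {\rm(c)} hold for $U=\Omega$, every $v\in\cV$ and every $\sigma^0\in\cF_v(0)$.
\end{proposition}

\begin{proof}
The coefficients $c_d(\al_p)$ are now bounded, so (b) follows from \eqref{eq:gap}.

Let $\cM_0$ be the set of nonempty sums of elements of $\cS$. We claim that for every $m\ge1$ there are finitely many $d_i\in\cM_0$, irreducible representations $\rho_i$ and integers $a_i$ such that
\begin{equation}\label{eq:factor}
E_m(x;\al):=N(x;\al)\prod_i\det\big(1-\rho_i(\al)x^{d_i}\big)^{a_i}=1+\sum_{d\in\cM_0,\ |d|\ge m}\psi_d(\al)\,x^d
\end{equation}
as formal power series, where the $\psi_d$ are virtual characters. For $m=1$ take the empty product. Given \eqref{eq:factor}, write $\psi_d=\sum_\rho a_{d,\rho}\tr\rho$ for each $d$ with $|d|=m$. Multiplying by $\prod_{d,\rho}\det(1-\rho(\al)x^d)^{a_{d,\rho}}$ removes the terms of degree $m$ and keeps all exponents in $\cM_0$. This proves the claim by induction.

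Let $U'$ be a convex open set with compact closure in $\Omega$, large enough to meet the region where all our Euler products converge absolutely. By Proposition \ref{prop:support}(iii) there is $\delta'>0$ with $\ip d\sigma\ge\delta'|d|$ for all $d\in\cM_0$ and $\sigma\in U'$. Choose $m\ge2/\delta'$. By \eqref{eq:factor}, $E_m-1$ is a polynomial whose exponents lie in $\cM_0$ and have $|d|\ge m$, divided by
\[ \prod_{a_i<0}\det\big(1-\rho_i(\al)x^{d_i}\big)^{-a_i}. \]
The eigenvalues of $\rho_i(\al_p)$ have absolute value $1$. So for $x=p^{-s}$ with $s\in T(U')$, every determinant in \eqref{eq:factor} is bounded away from zero, uniformly in $p$. It follows that $E_m(p^{-s};\al_p)$ is holomorphic on $T(U')$ and equal to $1+O(p^{-2})$. Thus
\[ D(s)=\prod_iL\big(\ip{d_i}s,\pi,\rho_i\big)^{a_i}\cdot\prod_pE_m(p^{-s};\al_p) \]
continues $D$ meromorphically to $T(U')$. Exhausting $\Omega$ by a sequence of such sets $U'$ gives the continuation to $T(\Omega)$.

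Finally, $E_m(p^{-s};\al_p)/N(p^{-s};\al_p)$ is holomorphic on $T(U')$. So the poles of $D(s)/N(p^{-s};\al_p)$ in $T(U')$ come only from the L-functions, and they lie on countably many hyperplanes $\ip{d_i}s=\mathrm{const}$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:double}}

Setting the other variables equal to zero in the definition of $N$ gives
\[ Z_j(s_1,s_j)=L(s_1,\pi)\,L(s_j,\pi,\wedge^j)\prod_pN_j(p^{-s_1},p^{-s_j}), \]
where the $p$th factor is formed with $\al=\al_p$. The first L-function is entire, and the second converges absolutely for $\re(s_j)>1+\frac n2$. So it is enough to treat the product over $p$.

By Proposition \ref{prop:support}, each nonzero exponent $(d_1,d_j)$ of $N_j$ satisfies $d_j\ge1$ and $d_1\le n-j$. It therefore lies in the cone spanned by $v=(n-j,1)$ and $(0,1)$, and \eqref{eq:gap} holds with these two vectors in place of $\cV$. The edge polynomial along $v$ is $1\pm y$. These facts and \eqref{eq:kappa} are all that the proof of Proposition \ref{prop:cont1} uses. That proof therefore gives the continuation, together with conditions (b) and (c), once $B$ is large enough. Condition (a) holds whenever $\lambda(p)\ne0$, by Proposition \ref{prop:movable}(iii). The theorem now follows from Proposition \ref{prop:accum} in two variables, with $\eta=(-1,n-j)$. \qed

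\appendix
\numberwithin{equation}{section}

\section{Auxiliary results}

\begin{lemma}\label{lem:rec}
Let $Q(y)=\sum_{i=0}^bq_iy^i$. Suppose that $c:\Z\to\C$ satisfies the recurrence defined by $Q$, that is,
\[ \sum_{i=0}^bq_i\,c(m-i)=0\qquad\text{for all }m\in\Z. \]
Let $1\le t\le b$, and suppose that $c(-i)=0$ for $1\le i<t$. Then $Q(y)\sum_{m\ge0}c(m)y^m$ is a polynomial of degree at most $b-t$, and its coefficient of $y^{b-t}$ is $-q_b\,c(-t)$.
\end{lemma}

\begin{proof}
For $m\ge0$ the coefficient of $y^m$ is
\[ \sum_{0\le i\le\min(m,b)}q_i\,c(m-i)=-\sum_{m<i\le b}q_i\,c(m-i). \]
The right side involves only $c(-1),\ldots,c(m-b)$. It vanishes for $m>b-t$, and for $m=b-t$ only the term $i=b$ remains.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\pi$ satisfies Conjecture \ref{conj:R}, or if $n=4$, then $\lambda(p)\ne0$ for infinitely many $p$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:facts}(i), the sum
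\[ \log L(\sigma,\pi\times\widetilde\pi)=\sum_p\sum_{m\ge1}\frac{|\tr\al_p^m|^2}{m\,p^{m\sigma}} \]
is unbounded as $\sigma\to1^+$, while the contribution of each single prime stays bounded. Suppose that $\lambda(p)=0$ for all large $p$. We obtain a contradiction by showing that the terms with $m\ge2$ and $p$ large converge at $\sigma=1$. Under Conjecture \ref{conj:R} this is clear.

Let $n=4$. For large $p$ we have $e_1(\al_p)=0$ and $e_3(\al_p)=\overline{e_1(\al_p)}=0$. So $\al_p$ consists of four numbers $\pm\beta,\pm\beta^{-1}$ with $|\beta|\ge1$. Now $-\beta^2$ is an eigenvalue of $\wedge^2\al_p$, so parts (iii) and (iv) of Theorem \ref{th:facts} give $|\beta|^2\le p^{\frac12-\frac1{37}}$. Hence
\[ |\tr\al_p^m|^2\,p^{-m}\le16\,p^{-m\left(\frac12+\frac1{37}\right)}, \]
and this is summable over all $p$ and $m\ge2$.
\end{proof}

\begin{remark}\label{rmk:H}
Hypothesis H of Rudnick and Sarnak asserts that $\sum_p|\tr\al_p^m|^2(\log p)^2p^{-m}$ converges for each $m\ge2$. Jiang \cite{Jiang} has proved it for all cuspidal representations of $\GL(n)$. The terms with $m\ge n^2+1$ in the proof above converge by Theorem \ref{th:facts}(iii). So with Jiang's theorem Lemma \ref{lem:nonzero} holds for every $\pi$. Theorems \ref{th:main} and \ref{th:exact} do not depend on this.
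\end{remark}

\end{document}
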